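\documentclass[prd,11pt,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Thawing dark energy, spatial curvature\\ and an upper bound on the Hubble constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the Hubble constant can be if the dark energy equation of state
$w$ does not decrease with time. This thawing class contains the $w$CDM model with
any $w$, emergent dark energy, a sign-switching cosmological constant and the
phantom-crossing histories preferred by DESI. We prove that the whole class, with
arbitrary spatial curvature, is bounded by $w$CDM. Four distances, taken from
baryon acoustic oscillations (BAO) and the cosmic microwave background (CMB),
determine a value $H_{\max}$ such that $H_0\le H_{\max}$, and $w$CDM attains
equality. DESI DR2 and Planck data give $H_{\max}=68.5\pm1.0$ km\,/(s$\cdot$Mpc),
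about $4\sigma$ below the local value. No supernovae, parametrization of $w(z)$,
energy condition or prior on curvature are used. In the flat case we also show that
the $w$CDM estimates from supernovae with CMB and from BAO with CMB bracket the
true $H_0$, and that any positive dark energy reaching $73.5$ km\,/(s$\cdot$Mpc)
needs $w$ to fall with time by at least $0.27\pm0.06$.
\end{abstract}

\maketitle

\section{Introduction}

The local distance network gives $H_0=73.50\pm0.81$ km\,/(s$\cdot$Mpc)
\cite{H0DN}, while Planck data in the flat $\Lambda$CDM model give $67.4\pm0.5$
\cite{Planck18}. (We omit these units below.) A natural response to this tension
is to change the dark energy or to give up spatial flatness.

Sharov and Sinyakov \cite{SS} tried both. They fitted the $\Lambda$CDM and $w$CDM
models to $H(z)$ data, Type Ia supernovae (SNe Ia) and CMB distance priors.
Depending on the $H(z)$ sample and on the flatness assumption, their $w$CDM
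estimate moved between $67.52^{+0.96}_{-0.95}$ and $70.87^{+1.63}_{-1.62}$. They
concluded that $w$CDM does not settle the tension and that its extensions should
be examined.

Later results that go beyond particular parametrizations are of two kinds. The
first kind assumes $w\ge-1$. Lewis and Chamberlain \cite{LC} proved that, at fixed
curvature, early-Universe parameters and CMB acoustic angle, such dark energy can
only lower $H_0$ relative to $\Lambda$CDM (see also Ref.~\cite{Lee}). This leaves
open the phantom models, which are the ones able to raise $H_0$
\cite{Alestas,Heis}. The second kind allows a general expansion history and relies
on SNe Ia to fix its shape at low redshift \cite{BH,Shape,Najera}. For example,
Sabogal et al.\ \cite{Shape} use Gaussian processes in flat space and find that a
late-time change can raise $H_0$ by about 2\% at most.

In this paper we obtain an exact bound that allows phantom dark energy, leaves the
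curvature free and needs no supernovae. We assume only that $w$ does not decrease
with time. We then show that no such extension of $w$CDM can reach a larger $H_0$
than $w$CDM itself. To our knowledge this extremal property is new. Our proofs
adapt the crossing argument of Ref.~\cite{LC}, with monotonicity of the density
replaced by concavity of its logarithm. Comparing universes of different curvature
requires two further steps, one for each sign of the difference.

Sect.~\ref{Models} defines the models and Sect.~\ref{Observ} describes the data.
In Sect.~\ref{BAO} we use BAO to bound $H_0$ when the curvature parameter is below
a given value, and in Sect.~\ref{CMB} we remove this restriction with CMB data.
Sect.~\ref{SN} treats SNe Ia and dark energy outside the thawing class. The
theorems are exact. The numbers come from hand quadrature and first-order
propagation of published errors, and we tabulate what is needed to repeat them.

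\section{$w$CDM and thawing models}\label{Models}

We consider a Friedmann-Lema\^itre-Robertson-Walker universe that has been
expanding since photon decoupling at $z_*\simeq1090$. We set $c=8\pi G/3=1$ and
$y=1+z$. The Friedmann equation is
\begin{equation}
H^2=\rho_M(z)+\kappa y^2+\rho_x(z),\qquad \kappa=\Omega_kH_0^2 .
\label{Fr}
\end{equation}
Here $\rho_M$ is the density of cold matter, photons and neutrinos, and $\rho_x$
is the dark energy density. We assume standard physics before decoupling, so the
CMB measures $\rho_M$ and the sound horizon. Models that we compare always share
these two quantities. The distances are
\begin{equation}
\chi=\int_0^z\frac{d\tilde z}{H},\qquad D_M=|S_\kappa(\chi)|,\qquad
D_H=\frac1H,\qquad D_V=(zD_M^2D_H)^{1/3},
\label{dist}
\end{equation}
where $S_\kappa(\chi)=\sinh(\sqrt\kappa\,\chi)/\sqrt\kappa$, continued to $\chi$
for $\kappa=0$ and to a sine for $\kappa<0$.

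Where $\rho_x>0$, the continuity equation gives
\begin{equation}
\frac{d\ln\rho_x}{d\ln y}=3(1+w).
\end{equation}
In the $w$CDM model $\rho_x=\rho_x(0)\,y^p>0$ with constant $p=3(1+w)$.

We call dark energy {\it thawing} if
\begin{itemize}
\item $\rho_x$ is continuous and positive on an interval starting at $z=0$, and
$\ln\rho_x$ is a concave function of $\ln y$ there;
\item $\rho_x\le0$ beyond this interval, if it ends.
\end{itemize}
Concavity means that $w$ does not decrease with time. The name is borrowed from
Ref.~\cite{CL}, but we put no limit on the value of $w$ or on its rate of growth.
The class contains:
\begin{enumerate}
\item the $w$CDM model with any $w$;
\item $w=w_0+w_az/(1+z)$ with any $w_0$ and $w_a\le0$, which includes the region
preferred by DESI \cite{DESI};
\item emergent dark energy \cite{PEDE}, where
$\rho_x\propto1-\tanh(\log_{10}y)=2/(1+y^{2/\ln10})$;
\item a cosmological constant that switched abruptly from negative to positive
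\cite{Ls};
\item constant $w$ with a negative vacuum energy, $\rho_x=C_1y^p-C_2$, $C_1>C_2>0$.
\end{enumerate}
For modified gravity or interacting models, our results apply if the effective
$\rho_x$ defined by Eq.~(\ref{Fr}) is thawing.

\section{Observational data}\label{Observ}

We choose redshifts $0<z_1<z_s$ and form two averages with positive weights,
\begin{equation}
A=\sum_i a_i\ln O_i,\qquad B=\sum_j b_j\ln D_H(z_j),\qquad \sum a_i=\sum b_j=1 .
\label{AB}
\end{equation}
Each $O_i$ is either $D_M(z)$ with $z_1\le z\le z_s$, or $D_H(z)$ or $D_V(z)$ with
$z_1\le z<z_s$. All $z_j\ge z_s$. The theorems hold for every such choice of data
and weights, and $D_H$ may come from cosmic chronometers as well as from BAO.

For numerical estimates we take $z_1=0.295$, $z_s=0.706$ and the nine DESI DR2
measurements in Table~\ref{T1}. The last one is from the Lyman-$\alpha$ analysis
\cite{Lya}; the others are from Ref.~\cite{DESI}. As usual, we treat them as
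Gaussian measurements at the effective redshifts, independent between redshifts.
The $D_M$--$D_H$ correlation coefficients are $-0.459$ at $z=0.510$ and $-0.404$
at $z=0.706$.

The weights are rounded from the minimum-variance linear estimate of $H_0$ in
$w$CDM at fixed curvature. That estimate has coefficients of one sign on the first
four entries and of the opposite sign on the last five. Thus the weights and the
split are set by the errors, not by the residuals.

\begin{table}[ht]
\caption{BAO data in units of $r_d$, their weights, the values in the fiducial
model (\ref{fid}), residuals $\delta=\ln(\mbox{observed}/\mbox{fiducial})$ and the
response coefficients of Eq.~(\ref{resp}).}\label{T1}
\begin{tabular}{||c|c|c|c|c|c|c|c|c||}
\hline
$z$ & Distance & Observed & Weight & Fiducial & $\delta$, \% & $\alpha$ & $\beta$ & $\gamma$\\
\hline
0.295 & $D_V$ & $7.942\pm0.075$ & 0.51 & 7.903 & $0.49$ & 0.2896 & 0.0478 & 0.576\\
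0.510 & $D_M$ & $13.588\pm0.167$ & 0.27 & 13.255 & $2.48$ & 0.2759 & 0.0530 & 0.562\\
0.510 & $D_H$ & $21.863\pm0.425$ & 0.04 & 22.445 & $-2.63$ & 0.2019 & 0.0832 & 0.658\\
0.706 & $D_M$ & $17.351\pm0.177$ & 0.18 & 17.407 & $-0.32$ & 0.2532 & 0.0607 & 0.554\\
\hline
\multicolumn{5}{||c|}{Average $A$} & $0.758\pm0.598$ & 0.2758 & 0.0529 & 0.571\\
\hline
0.706 & $D_H$ & $19.455\pm0.330$ & 0.06 & 19.967 & $-2.60$ & 0.1598 & 0.0854 & 0.664\\
0.934 & $D_H$ & $17.641\pm0.193$ & 0.32 & 17.439 & $1.15$ & 0.1219 & 0.0804 & 0.651\\
1.321 & $D_H$ & $14.176\pm0.221$ & 0.16 & 14.003 & $1.23$ & 0.0786 & 0.0662 & 0.605\\
1.484 & $D_H$ & $12.817\pm0.516$ & 0.02 & 12.834 & $-0.13$ & 0.0660 & 0.0601 & 0.582\\
2.330 & $D_H$ & $8.600\pm0.066$ & 0.44 & 8.607 & $-0.08$ & 0.0297 & 0.0357 & 0.470\\
\hline
\multicolumn{5}{||c|}{Average $B$} & $0.374\pm0.562$ & 0.0756 & 0.0584 & 0.564\\
\hline
\end{tabular}
\end{table}

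For the CMB we use the Planck constraints of Lemos and Lewis \cite{LL}, which are
constructed to be insensitive to late-time evolution:
\begin{equation}
\omega_b=0.02223\pm0.00015,\qquad \omega_c=0.1192\pm0.0013 .
\end{equation}
With one neutrino of mass $0.06$ eV, this gives $\omega_m=0.14207\pm0.0013$. They
also find that flat $\Lambda$CDM reproduces the acoustic angle for $H_0=67.49$. We
use this fact only to specify the distance $D_M(z_*)$. The BAO ruler follows from
the scaling law of Ref.~\cite{DESI}, normalized to the Planck 2018 model:
\begin{equation}
r_d=147.09\,\Big(\frac{\omega_b}{0.02237}\Big)^{-0.13}
\Big(\frac{\omega_b+\omega_c}{0.14237}\Big)^{-0.23}\mbox{ Mpc}=147.43\mbox{ Mpc}.
\label{rd}
\end{equation}

\section{Analysis of BAO data}\label{BAO}

A label $R$ or $Q$ marks quantities of a $w$CDM model used for comparison. We
write $\rho_R$ and $\rho_Q$ for its dark energy density.

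\begin{theorem}\label{Th1}
Let $R$ be a $w$CDM model with $\kappa_R\ge0$. Suppose a thawing universe has
$$\kappa\le\kappa_R,\qquad A\ge A_R,\qquad B\le B_R .$$
Then $\chi(z)\ge\chi_R(z)$ for all $z\le z_1$. In particular, $H_0\le H_0^R$.
\end{theorem}

{\it Proof.} By Eq.~(\ref{Fr}),
\begin{equation}
H^2-H_R^2=\rho_x-\sigma,\qquad \sigma=\rho_R(0)\,y^p+(\kappa_R-\kappa)\,y^2>0 .
\end{equation}
The function $\sigma$ is a sum of powers of $y$ with non-negative coefficients, so
$\ln\sigma$ is convex in $\ln y$.

Assume that $\chi(z_0)<\chi_R(z_0)$ for some $z_0\le z_1$. Then $H>H_R$ at some
$z'<z_0$. Since $B\le B_R$, we also have $H\ge H_R$ at one of the points
$z_j\ge z_s$. There $\rho_x\ge\sigma>0$, so $\rho_x$ is positive on all of
$[0,z_j]$. On this interval $\ln\rho_x-\ln\sigma$ is concave in $\ln y$. It is
positive at $z'$ and non-negative at $z_j$, hence positive on $[z',z_j)$.

Thus $H>H_R$ on $[z_0,z_s)$, and therefore $\chi<\chi_R$ on $[z_0,z_s]$. For
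$\kappa\le\kappa_R$ and $\kappa_R\ge0$ we have
$|S_\kappa(\chi)|\le S_{\kappa_R}(\chi)$, and $S_{\kappa_R}$ is increasing. So
$D_M<D_M^R$ on $[z_0,z_s]$. Every $O_i$ is then smaller than in the model $R$,
which contradicts $A\ge A_R$. Finally, $\chi(z)/z\to1/H_0$ as $z\to0$, which gives
the last claim. $\Box$

\medskip
We now find the model $R$ that reproduces the measured $A$ and $B$. We expand
around the fiducial model
\begin{equation}
\frac{H^2}{H_f^2}=E^2=0.3y^3+0.7+8\cdot10^{-5}(y^4-1),\qquad H_f=68.816,
\label{fid}
\end{equation}
which has the central value of $\omega_m$ and $1/(H_fr_d)=29.549$. Nearby $w$CDM
models have
\begin{equation}
\frac{H^2}{H_f^2}=E^2+0.7\big[(1+\varepsilon)y^p-1\big]+ky^2+0.3\mu y^3,
\label{pert}
\end{equation}
where $k=\kappa/H_f^2$ and $\mu=0\pm0.0092$ is the relative error of $\omega_m$.
To first order, and neglecting radiation in the last term, any distance $O$
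changes by
\begin{equation}
\delta\ln O=-\alpha\varepsilon-\beta p-\gamma k-\big(\tfrac12-\alpha\big)\mu .
\label{resp}
\end{equation}
For $D_H$ the coefficients are
$(\alpha,\beta,\gamma)=(0.7,\;0.7\ln y,\;y^2)/(2E^2)$. For $D_M$ they are the
averages of these over $[0,z]$ with the weight $dz/E$, with $(H_f\chi)^2/6$
subtracted from $\gamma$. For $D_V$ the two sets are combined with weights $2/3$
for $D_M$ and $1/3$ for $D_H$. Table~\ref{T1} lists the results of Simpson's rule
with one panel between consecutive redshifts.

Solving the two equations (\ref{resp}) for $A$ and $B$, we get
\begin{align}
\varepsilon&=-4.82\,\delta_A+4.37\,\delta_B-0.29\,k+0.78\,\mu,\label{eps}\\
p&=6.24\,\delta_A-22.8\,\delta_B-9.28\,k-8.3\,\mu,\label{pp}\\
\ln\frac{H_0^R}{H_f}&=0.35\,\varepsilon+0.5\,k+0.15\,\mu
=-1.688\,\delta_A+1.531\,\delta_B+0.40\,k+0.42\,\mu .\label{HR}
\end{align}
The correlation coefficient of $A$ and $B$ is $-0.02$, and the BAO errors
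contribute $1.34\%$ to Eq.~(\ref{HR}). The error of $\omega_m$ contributes
$0.42\%$, including its effect on $r_d$. The error of $\omega_b$ is negligible.
With $k=0$, Theorem~\ref{Th1} bounds $H_0$ by
\begin{equation}
H_0^R=68.3\pm1.0
\label{closed}
\end{equation}
in all flat and closed thawing universes.

The bound (\ref{HR}) grows with $k$, so open universes need more data. The same
direction is visible in the $H(z)$-only fit of Ref.~\cite{SS}, which reached
$H_0\simeq84$ at $\Omega_k\simeq0.37$.

\section{Additional analysis of CMB data}\label{CMB}

Increasing $\kappa$ has two competing effects on $D_M$. It raises $H$, which
shortens $\chi$, and it raises $S_\kappa(\chi)$ at fixed $\chi$. We need to show
that the second effect wins at $z_*$ for an increase of any size.

For a $w$CDM model $Q$ with $\kappa_Q\ge0$, write $D=D_M^Q$, let $q$ be its
deceleration parameter, and define
\begin{equation}
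T=\frac{D}{\sqrt{1+\kappa_QD^2}},\qquad \lambda=\frac{y}{H_Q},\qquad
G=y^2-H_Q^2T^2 .
\end{equation}
Direct differentiation gives
\begin{equation}
\frac{dT}{d\chi_Q}=\frac1{1+\kappa_QD^2},\qquad \frac{d\lambda}{d\chi_Q}=-q .
\label{der}
\end{equation}
We call $Q$ {\it admissible} if
\begin{itemize}
\item[(a)] $G/\rho_Q$ is non-decreasing on $[0,z_s]$;
\item[(b)] $\lambda(z_*)\le T(z_s)$, and $q\,[1+\kappa_QD^2(z_*)]\le1$ on $[z_s,z_*]$.
\end{itemize}
These conditions concern only the comparison model, and we verify them below.

\begin{theorem}\label{Th2}
Let $Q$ be admissible. Suppose a thawing universe has
$$\kappa\ge\kappa_Q,\qquad D_M(z_s)\ge D_M^Q(z_s),\qquad D_M(z_*)\le D_M^Q(z_*).$$
Then $D_M(z)\ge D_M^Q(z)$ for all $z\le z_s$. In particular, $H_0\le H_0^Q$. If
$\kappa=\kappa_Q$, conditions (a) and (b) are not needed.
\end{theorem}

{\it Proof.} Put $\Delta=\kappa-\kappa_Q\ge0$.

{\it Step 1: trading curvature for density.} This step uses the known degeneracy
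between curvature and dark energy \cite{CCB}. Define $\hat\chi(z)$ by
$S_\kappa(\hat\chi)=D(z)$. Since $\kappa\ge0$, the differences $D_M-D$ and
$\chi-\hat\chi$ have the same sign. The identity
$1+\kappa D^2=(1+\kappa_QD^2)(1+\Delta T^2)$ gives
\begin{equation}
\frac{d\hat\chi}{dz}=\frac1{\hat H},\qquad \hat H^2=H_Q^2(1+\Delta T^2).
\label{hat}
\end{equation}
By Eq.~(\ref{Fr}),
\begin{equation}
H^2-\hat H^2=\rho_Q\,(u-g),\qquad u=\frac{\rho_x}{\rho_Q},\qquad
g=1-\frac{\Delta\,G}{\rho_Q}.
\end{equation}
Condition (a) and $G(0)=1$ imply that $g$ is non-increasing and $g\le1$ on
$[0,z_s]$.

{\it Step 2: the dark energy density is low beyond $z_s$.} Assume that
$D_M(z_0)<D(z_0)$ for some $z_0<z_s$. The difference $\chi-\hat\chi$ is zero at
$z=0$, negative at $z_0$ and non-negative at $z_s$. Hence there are points
$z'<z_0<z''<z_s$ with $H(z')>\hat H(z')$ and $H(z'')<\hat H(z'')$. Therefore
$$u(z'')<g(z'')\le g(z')<u(z'),\qquad u(z'')<1 .$$
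If $u(z'')\le0$, then $u\le0$ at all larger $z$. Otherwise $\ln u$ is concave in
$\ln y$ and has decreased between $z'$ and $z''$, so it keeps decreasing for as
long as $u>0$. In both cases $u<1$ for $z\ge z''$, and so
\begin{equation}
H^2<H_Q^2+\Delta y^2=H_Q^2(1+\Delta\lambda^2)\qquad\mbox{on }[z_s,z_*].
\label{low}
\end{equation}

{\it Step 3: reflection.} Regard $\lambda$ and $T$ as functions of
$\xi=\chi_Q\in[\xi_s,\xi_*]$. Equations (\ref{der}) and condition (b) give
\begin{equation}
\lambda(\xi)=\lambda(\xi_*)+\int_\xi^{\xi_*}q\,d\xi'
\le T(\xi_s)+\frac{\xi_*-\xi}{1+\kappa_QD^2(z_*)}\le T(\xi_s+\xi_*-\xi).
\label{refl}
\end{equation}
We use Eq.~(\ref{low}), then Eq.~(\ref{refl}) with the substitution
$\xi\to\xi_s+\xi_*-\xi$, and then Eq.~(\ref{hat}):
$$
\chi(z_*)-\chi(z_s)>\int_{\xi_s}^{\xi_*}\frac{d\xi}{\sqrt{1+\Delta\lambda^2}}
\ge\int_{\xi_s}^{\xi_*}\frac{d\xi}{\sqrt{1+\Delta T^2}}
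=\hat\chi(z_*)-\hat\chi(z_s).
$$
Since $\chi(z_s)\ge\hat\chi(z_s)$, we obtain $D_M(z_*)>D(z_*)$, a contradiction.
For $\Delta=0$ we have $g=1$ and the two integrals coincide, so (a) and (b) are
not used. $\Box$

\medskip
Together the two theorems cover every value of $\kappa$ and give our main result.

\begin{theorem}\label{Th3}
Let $R$ and $Q$ be $w$CDM models with the same Hubble constant $H_{\max}$ and the
same curvature $\kappa_R=\kappa_Q\ge0$, and let $Q$ be admissible. Every thawing
universe, of any curvature, that satisfies
\begin{equation}
A\ge A_R,\qquad B\le B_R,\qquad D_M(z_s)\ge D_M^Q(z_s),\qquad D_M(z_*)\le D_M^Q(z_*)
\label{four}
\end{equation}
has $H_0\le H_{\max}$. The bound is attained when the universe is itself an
admissible $w$CDM model and $R=Q$ is that model.
\end{theorem}

{\it Proof.} Apply Theorem~\ref{Th1} if $\kappa\le\kappa_R$ and Theorem~\ref{Th2}
otherwise. In the last case all relations (\ref{four}) are equalities. $\Box$

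\medskip
The pair $R,Q$ has four free parameters: $\varepsilon$, $k$ and the exponents $p$
and $p_Q$. We fix them by making the relations (\ref{four}) equalities. Then
$H_{\max}$ is a function of measured quantities, with an ordinary error bar.

For $D_M(z_*)$ the fiducial model has $H_f\chi=3.18$, and the integrals of
$E^{-3}$, $E^{-3}\ln y$ and $E^{-3}y^2$ over $[0,z_*]$ are $0.621$, $0.27$ and
$2.22$. Hence
$$(\alpha,\beta,\gamma)_*=(0.068,\;0.030,\;-1.34).$$
The flat $\Lambda$CDM model with $H_0=67.49$ has $\varepsilon=-0.0545$, so the
observed residual is $\delta_*=0.37\%$. The residual of $D_M(z_s)$ is
$\delta_s=(-0.32\pm1.02)\%$. Eliminating $p_Q$ from the two equations (\ref{resp})
for these distances, we find
\begin{equation}
k=0.62\,\delta_*-0.31\,\delta_s-0.035\,\varepsilon+0.19\,\mu .
\end{equation}
Together with Eqs.~(\ref{eps}) and (\ref{pp}) this yields
\begin{equation}
k=0.004\pm0.003,\qquad \varepsilon=-0.0214,\qquad p=-0.075,\qquad p_Q=0.106 ,
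\label{sol}
\end{equation}
that is, $w_R=-1.025$ and $w_Q=-0.965$.

Equation (\ref{HR}) now gives $68.44$. Inserting the values (\ref{sol}) into the
unexpanded Eqs.~(\ref{dist}) and (\ref{pert}) returns $\delta_A=0.75\%$ and
$\delta_B=0.35\%$, so a second iteration adds only $0.01$. The error of $k$
contributes $0.12\%$, and the total error is $1.4\%$. Thus
\begin{equation}
H_0\le H_{\max},\qquad H_{\max}=68.45\pm0.97\ \mbox{km\,/(s$\cdot$Mpc)} .
\label{main}
\end{equation}
The one-sided 95\% limit is $H_0<70.1$. The gap to the local value \cite{H0DN} is
$4.0\sigma$ with both errors added in quadrature.

It remains to check that $Q$ is admissible. Put $f=H_QT/y$. From
Eqs.~(\ref{der}),
$$
y\frac{dG}{dz}-p_QG=y^2\Big[2-p_Q-\frac{2f}{1+\kappa_QD^2}-(2+2q-p_Q)f^2\Big].
$$
On $[0,z_s]$ both $f$ and $q$ increase, with $f<0.52$ and $q<0.03$. The bracket
therefore exceeds $0.3$, which proves (a). For (b) we have $H_f\lambda(z_*)=0.05$
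and $H_fT(z_s)=0.59$. Radiation makes up less than $30\%$ of the density at
$z\le z_*$, so $q<0.65$, while $1+\kappa_QD^2(z_*)=1.04$. Both conditions hold
with a wide margin.

The bound is nearly saturated by the actual data. Equations (\ref{resp}) show that
a single $w$CDM model with $k=0.0007$ and $H_0=68.35$ reproduces $A$, $B$ and
$D_M(z_*)$, and misses $D_M(z_s)$ by about $1\sigma$.

The distance ladder measures distances at $z\lesssim0.15$ rather than $H(0)$, and
the two can differ if dark energy evolves quickly \cite{Efs,TH}. This does not
open a loophole, because Theorems~\ref{Th1} and \ref{Th2} bound the distances
themselves. For all $z\le0.295$, either $D_M\ge D_M^Q$ or $\chi\ge\chi_R$, and
$D_M$ differs from $\chi$ by a fraction of only about $|\Omega_k|z^2/6$. The models $R$
and $Q$ have $q_0=-0.57$ and $-0.50$. At $z\le0.15$ their distances agree to about
$0.3\%$ with those of the conventional choice $q_0=-0.55$. To this accuracy the
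bound (\ref{main}) also applies to the value that a ladder would report.

The result depends little on the choice of data. Let us drop all measurements at
one redshift, renormalize the remaining weights and keep $k=0.004$. Dropping
$z=0.295$, $0.510$, $0.934$ or $2.330$ gives, respectively,
$H_{\max}=68.1\pm1.2$, $69.0\pm1.1$, $68.1\pm1.1$ and $68.6\pm1.0$.

\section{Supernovae and more general dark energy}\label{SN}

In this section space is flat. Uncalibrated SNe Ia, normalized at $z\to0$, measure
$d(z)=H_0D_M(z)$. With this quantity in place of $D_M$ the inequality reverses.

\begin{theorem}\label{Th4}
Let $R$ be a flat $w$CDM model with $w\le0$. If a flat thawing universe has
$d(z_s)\ge d_R(z_s)$ and $D_M(z_*)\le D_M^R(z_*)$, then $H_0\ge H_0^R$.
\end{theorem}

{\it Proof.} Assume $H_0<H_0^R$. Then $\rho_x(0)<\rho_R(0)$, and the fraction
$\Omega=\rho_M(0)/H_0^2<1$ exceeds $\Omega_R$. Put
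$m=\rho_M/\rho_M(0)\ge y^3\ge y^p$. Since $d(z_s)\ge d_R(z_s)$, there is a point
$z'\in(0,z_s]$ where $H/H_0\le H_R/H_0^R$. At this point
$$
\Omega m+(1-\Omega)\frac{\rho_x}{\rho_x(0)}\le\Omega_Rm+(1-\Omega_R)y^p
\le\Omega m+(1-\Omega)y^p .
$$
So $\rho_x\le\rho_x(0)y^p$ at $z'$, and by concavity at all $z\ge z'$. Hence
$H<H_R$ on $[z_s,z_*]$. Also $D_M(z_s)=d(z_s)/H_0>D_M^R(z_s)$. Adding the two
contributions gives $D_M(z_*)>D_M^R(z_*)$, a contradiction. $\Box$

\medskip
Match one flat $w$CDM model to the true $d(z_s)$ and $D_M(z_*)$, and another to
the true $D_M(z_s)$ and $D_M(z_*)$. Theorems~\ref{Th4} and \ref{Th2} then give
\begin{equation}
H_0^{w{\rm CDM}}(\mbox{SN}+\mbox{CMB})\le H_0\le
H_0^{w{\rm CDM}}(\mbox{BAO}+\mbox{CMB}).
\label{sand}
\end{equation}
Reference \cite{SS} observed that $w$CDM estimates depend on the chosen data. For
these two matched estimates, thawing dark energy fixes the sign of the difference
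and places the true value between them.

Some assumption on $w(z)$ is necessary for a bound without SNe Ia. A sharp rise of
$\rho_x$ just before today can give an arbitrarily large $H_0$ and leave $A$, $B$
and $D_M(z_*)$ almost unchanged \cite{Efs}. We can, however, say how far any solution must
depart from the thawing class. For an arbitrary positive $\rho_x$, define
$\bar w(z)$ by $\rho_x=\rho_x(0)y^{3(1+\bar w)}$. This is the mean of $w$ over
$\ln y$ between today and $z$.

\begin{theorem}\label{Th5}
Consider a flat universe with any $\rho_x>0$. Let the flat $w$CDM models with the
same $H_0$ and with $w=w_A$ and $w=w_B$ reproduce its $A$ and $B$, respectively.
Then $\bar w(z')\le w_A$ for some $z'\in(0,z_s]$, and $\bar w(z_j)\ge w_B$ for
some $j$.
\end{theorem}

{\it Proof.} If $\bar w>w_A$ on all of $(0,z_s]$, then $H$ exceeds that of the
first model there, and $A$ is too small. If $\bar w(z_j)<w_B$ for all $j$, then
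each $D_H(z_j)$ exceeds that of the second model, and $B$ is too large. $\Box$

\medskip
For $H_0=73.5$ we evaluate Eqs.~(\ref{dist}) and (\ref{pert}) without
linearization. We find $\delta_A=-0.33\%$ at $w=-1.30$ and $\delta_A=0.82\%$ at
$w=-1.375$. At $w=-1.10$ we find $\delta_B=0.345\%$, with
$d\delta_B/dw=-16.5\%$. Comparison with Table~\ref{T1} gives
\begin{equation}
w_A=-1.37\pm0.04,\qquad w_B=-1.10\pm0.04,\qquad w_B-w_A=0.27\pm0.055,
\label{gap}
\end{equation}
where the errors include that of $\omega_m$.

Since $w_B>w_A$, we have $z_j>z'$, and the mean of $w$ over $[z',z_j]$ exceeds
$w_B$. So dark energy must have become more phantom with time, by at least the
amount (\ref{gap}). This is opposite to the trend preferred by DESI.

Equation (\ref{gap}) also tests our linear error propagation. It excludes
$H_0=73.5$ for flat thawing models at $4.9\sigma$, where Eq.~(\ref{HR}) gives
$5.2\sigma$. The linearization thus overstates the significance by about 6\% this
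far from the fiducial model.

\section{Conclusion}

We have shown that the $w$CDM model gives the largest Hubble constant among all
models in which $w$ does not decrease with time, in the precise sense of
Theorem~\ref{Th3}. The statement is exact and holds for any spatial curvature. It
allows phantom dark energy and a negative density at high redshift.
Table~\ref{T2} collects the results.

\begin{table}[ht]
\caption{Summary of the bounds. The first line is the earlier result of
Ref.~\cite{SS}.}\label{T2}
\begin{tabular}{||c|c|c|c||}
\hline
Dark energy & Curvature & Data & Result\\
\hline
constant $w$ & free or flat & $H(z)$, SN, CMB & best fits $H_0=67.5$ to $70.9$\\
\hline
thawing & flat or closed & BAO, $\omega_m$, $r_d$ & $H_0\le68.3\pm1.0$\\
thawing & any & BAO, CMB & $H_0\le68.5\pm1.0$\\
thawing & flat & SN, BAO, CMB & two-sided bound (\ref{sand})\\
any $\rho_x>0$ & flat & BAO, $\omega_m$, $r_d$ & $H_0=73.5$ needs $w$ to fall by $0.27\pm0.06$\\
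\hline
\end{tabular}
\end{table}

For the thawing class this answers the question about extensions raised in
Ref.~\cite{SS}. Neither the shape of $w(z)$ nor the curvature can reduce the
tension much below $4\sigma$. Unlike the inequalities of Ref.~\cite{LC}, the bound
covers phantom models and compares different curvatures. Unlike the
analyses \cite{BH,Shape,Najera}, it does not depend on the supernova Hubble
diagram.

Our bound assumes the standard sound horizon and the published BAO distances. It
does not exclude dark energy that becomes rapidly more phantom at late times. For
such models we obtain only the necessary condition (\ref{gap}), and their
exclusion still rests on supernovae.

\end{document}
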